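\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\nev}{\overline{\mathcal{E}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}

\title{A PTAS for Stochastic Makespan Scheduling of\\ Bounded-Spread Jobs on Any Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of minimizing the expected makespan of independent stochastic jobs on $m$ identical machines.
A processing time is learned only at completion, and the algorithm competes with the best adaptive policy.
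List scheduling has ratio $2-1/m$, and to our knowledge no ratio below~$2$ was known for unbounded~$m$ outside special families of distributions.
We give a polynomial-time approximation scheme, with $m$ part of the input and without extra machines, for jobs of bounded spread: the largest possible processing time of each job is at most a constant times its smallest one.
Apart from this, the distributions are arbitrary and may all differ.
Following Hwang's treatment of Bernoulli jobs, we stretch an optimal policy so that machines are released only at grid points.
Probabilities cannot be rounded in the same way.
We show instead that the random fluctuation in the number of busy machines hides errors that are small compared with it, so that a decision tree of constant size is nearly optimal.
For unbounded spread we obtain a quasi-polynomial-time approximation scheme when there are few distributions up to scaling.
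The case of arbitrary distributions remains open.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Makespan minimization on identical parallel machines is among the oldest problems in approximation algorithms.
For known processing times, Graham~\cite{Gra66} proved that list scheduling has ratio $2-1/m$, and Hochbaum and Shmoys~\cite{HS87} gave a polynomial-time approximation scheme (PTAS) for any number of machines.
In the stochastic version, the input specifies a distribution for each processing time.
A solution is then a \emph{policy}~\cite{MRW84}, which watches the jobs complete and chooses the next jobs accordingly.
The goal is to come close to the expected makespan of the best policy.

Graham's argument applies to every realization, so list scheduling keeps its ratio.
This is still the guarantee quoted for the adaptive problem~\cite{GKNS21,SS21}.
Optimal policies are known for exponential jobs~\cite{BDF81} and for certain families with monotone hazard rates~\cite{Web82}.
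Another line of work fixes the assignment of jobs to machines in advance~\cite{KRT00,GI99,DKLN20,GKNS21}.
It includes approximation schemes for exponential and Poisson jobs, but it compares with the best fixed assignment, which can be worse than the best policy by a factor $\Omega(\log m/\log\log m)$~\cite{GKNS21}.
Sagnol and Schmidt genannt Waldschmidt~\cite{SS21} study policies between these two extremes.
None of these results tells whether the theorem of Hochbaum and Shmoys extends to policies.
We know of no ratio below~$2$ for unbounded~$m$, even if each job has two possible processing times that differ by a factor of two.

For the sum of completion times, approximation schemes against the best policy have recently been found for Bernoulli jobs, whose outcome is known as soon as they start.
Antoniadis, Hoeksma, Schewior, and Uetz~\cite{AHSU25} handle a constant number of sizes in polynomial time.
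Hwang~\cite{Hwa26} handles arbitrary sizes in quasi-polynomial time, by showing that a slightly stretched optimal policy leaves room to round the times at which machines are released.
We take this idea to the makespan and to jobs whose outcome stays hidden while they run.

\subsection{Our results}

We write $N$ for the number of jobs, $\mathcal L$ for the input length, and $\OPT$ for the optimal expected makespan.
Let $a_j$ and $b_j$ be the smallest and largest possible processing times of job~$j$.
An instance has \emph{spread at most~$c$} if
\[
  \min\{b_j,\OPT\}\le c\,a_j\qquad\text{for every job }j.
\]
The main theorem gives a PTAS for every constant spread.

\begin{theorem}\label{thm:main}
There is a computable function $f$ with the following property.
For every integer $c\ge1$, every $\eta\in(0,1]$, and every instance of spread at most~$c$ on any number of machines, a policy with expected makespan at most $(1+\eta)\OPT$ can be computed in time $N^{f(c,\eta)}\cdot\mathrm{poly}(\mathcal L)$.
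\end{theorem}

The theorem covers all instances with $b_j\le c\,a_j$ for every~$j$, however much the jobs differ from each other.
For $c=1$ this includes the deterministic problem.
It also covers arbitrary upper tails, provided that no processing time is below $\OPT/c$.
The algorithm is deterministic.
The policy that it returns uses random coins and makes each decision in polynomial time.

The second result needs no bound on the spread, so it allows heavy tails and processing times equal to zero.
Two jobs have the same \emph{shape} if their distributions agree up to a positive scaling factor.

\begin{theorem}\label{thm:shapes}
If the jobs have $k$ distinct shapes, a policy with expected makespan at most $(1+\eta)\OPT$ can be computed in time $2^{O(k\eta^{-2}\log^3(N/\eta))}\cdot\mathrm{poly}(\mathcal L)$, for any number of machines.
\end{theorem}

We do not obtain a scheme for instances that have both unbounded spread and many shapes.
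Section~\ref{sec:open} explains where the proof stops.

\subsection{Techniques}

\paragraph{Stretching pays for rounding and for late information.}
As in~\cite{Hwa26}, a job keeps its machine until a point of a grid that is fine compared with the job.
In our setting, a policy also learns of a completion only at that point.
One inequality handles both delays: after a stretch by $1+O(\eps)$, the rounded release precedes the stretched completion time (Lemma~\ref{lem:stretch}).
Stretching time is a standard device for deterministic schedules~\cite{ABC99}, and the need to stay ahead of the simulated policy in information is emphasized in~\cite{AHSU25}.
With grid widths proportional to the realized processing times, the lemma leads to Theorem~\ref{thm:shapes}.
For bounded spread it leaves a problem with a constant number of time slots.

\paragraph{Probabilities cannot be rounded.}
The usual next step would be to round the distributions to a constant number of types.
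This fails for large~$m$.
Take $3m/2$ jobs that last one time unit with probability~$q$ and two units otherwise.
If $q=\frac12+m^{-1/3}$, list scheduling finishes by time~$3$ with probability $1-o(1)$, and $\OPT\le3+o(1)$.
If $q=\frac12-m^{-1/3}$, then under any policy, with probability $1-o(1)$, at least $m^{2/3}/2$ jobs start at time~$2$ or later, and $\OPT\ge4-o(1)$.
For the same reason we cannot give up a small fraction of the machines.

\paragraph{Noise pays for coarse observations.}
Suppose that the number of machines held by a set of jobs has standard deviation~$\sigma$.
By pretending that a few completed jobs are still running, we can increase this number by about $\beta\sigma$, while the joint distribution of all outcomes changes by only $O(\beta)$ in total variation.
An optimal policy that is fed these outcomes hardly loses anything, and it leaves about $\beta\sigma$ machines unused.
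So it is enough to observe the number up to an error proportional to~$\sigma$.
Such an observation has a constant number of likely values, whatever $\sigma$ is.

\paragraph{Summaries that predict the next summary.}
Counts alone are not enough, because the identities of the running jobs carry information about the future.
We observe a vector that contains the current count together with the conditional cumulants of the vector observed one slot later.
Cumulants of independent variables add up, so this vector is a sum over the jobs.
Its rounded value nearly determines the distribution of the next observation (Lemma~\ref{lem:predict}).
This has two consequences.
A decision tree of constant size is nearly optimal, and a set of jobs in the tree matters only through a constant number of sums.

Constant-size trees, and the dynamic program that fills them with jobs, come from work on stochastic knapsack and related problems~\cite{BGK11,LY13,FLX18}; the knapsack schemes there relax the capacity.
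Matching low moments is the standard way to compare sums of independent variables~\cite{DP15,DKS16}, and De~\cite{De18} uses limit theorems to keep the capacity exact in a non-adaptive knapsack problem.
Our nested predictions are a finite analogue of the adapted distributions of Hoover and Keisler~\cite{HK84}.

\paragraph{Organization.}
The model and two tools are in Section~\ref{sec:prelim}.
In Section~\ref{sec:reduction} we pass to time slots.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:plans} and Theorem~\ref{thm:shapes} in Section~\ref{sec:shapes}.
We close with open problems in Section~\ref{sec:open}.

\section{Model and preliminaries}\label{sec:prelim}

\paragraph{Jobs and policies.}
The processing times $X_1,\dots,X_N\ge0$ are independent.
Each distribution is given as a finite list of rational values and probabilities.
We assume $m<N$, since otherwise all jobs can start at time~$0$.
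Jobs cannot be preempted, and $X_j$ is revealed when job~$j$ completes.
The decisions of a policy at any time may depend on the starts and completions up to that time and on independent coins.
Deliberate idle time is allowed.
The value $\OPT$ is the infimum of the expected makespan over all policies.

\paragraph{Basic bounds.}
Let $V=\sum_jX_j$ and $M=\max_jX_j$.
Every schedule has makespan at least $\max\{M,V/m\}$.
Under list scheduling, the job $j$ that ends last starts by time $(V-X_j)/m$, so the makespan is at most
\begin{equation}\label{eq:graham}
  M+(V-M)/m .
\end{equation}
Note that $V-M$ does not decrease when jobs are added.
Both $\E[M]$ and $\E[V]$ can be computed in polynomial time.
We scale time so that $\max\{\E[M],\E[V]/m\}=1$.
Then $1\le\OPT\le2$.

\paragraph{Total variation.}
Two distributions are \emph{$\beta$-close} if their total variation distance is at most~$\beta$.
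They can then be coupled so that they differ with probability at most~$\beta$.
For two product distributions whose factors have $\chi^2$-divergences $\chi_j^2$, the distance is at most $\frac12\bigl(\prod_j(1+\chi_j^2)-1\bigr)^{1/2}$.

\paragraph{Cumulants and rounding.}
For a random vector $w\in\mathbb R^d$, let $\Var(w)$ be the sum of the variances of its coordinates.
We use standard properties of joint cumulants.
Those of order one are the means, and those of order two are the covariances.
Cumulants add up over independent vectors, and the moments of order at most~$r$ are fixed polynomials in the cumulants of order at most~$r$.
A cumulant $\kappa$ of order between $2$ and~$r$ is a polynomial without constant term in central moments of order at least two.
Hence, if $\|w\|_\infty\le L$ always, then
\begin{equation}\label{eq:cumulant}
  |\kappa|\le C(d,L,r)\cdot\Var(w)
\end{equation}
for a computable constant $C(d,L,r)$.

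The \emph{$\delta$-rounding} of a vector replaces each coordinate $x$ by $\delta\lfloor x/\delta+U\rfloor$, with a fresh uniform variable $U\in[0,1)$.
It moves each coordinate by less than~$\delta$.
The next lemma is a uniform version of the method of moments.

\begin{lemma}\label{lem:moments}
Given $d\in\mathbb N$, $L,\Lambda\ge1$ and $\delta,\beta\in(0,1]$, one can compute an integer $r\ge2$ and a rational $\zeta\in(0,1]$ such that the following holds.
Let each of $Z$ and $Z'$ be a sum of independent random vectors in $[-L,L]^d$, with $\Var(Z),\Var(Z')\le\Lambda$.
If corresponding cumulants of $Z$ and $Z'$ of orders $1,\dots,r$ differ by at most~$\zeta$, then their $\delta$-roundings $Y$ and $Y'$ are $\beta$-close.
\end{lemma}

\begin{proof}
In this proof, constants depend only on the five given parameters.
Subtract the same point of $\delta\mathbb Z^d$ from $Z$ and $Z'$ so that both means lie in $[-2,2]^d$.
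By Chebyshev's inequality, there is a set of a constant number $n_0$ of lattice points that contains each of $Y$ and $Y'$ with probability at least $1-\beta/2$.
It therefore suffices to show that $|\Pr[Y=y]-\Pr[Y'=y]|\le\beta/n_0$ for every lattice point~$y$.

We have $\Pr[Y=y]=\E[\psi((Z-y)/\delta)]$ with $\psi(x)=\prod_i\max\{0,1-|x_i|\}$.
The function $\psi$ is the characteristic function of the Fej\'er density $\prod_i(1-\cos\xi_i)/(\pi\xi_i^2)$.
So there is a probability measure $\nu$ on~$\mathbb R^d$, depending only on $d$ and~$\delta$, with
\[
  \bigl|\Pr[Y=y]-\Pr[Y'=y]\bigr|\le\int\bigl|\E[e^{\mathrm i\omega\cdot Z}]-\E[e^{\mathrm i\omega\cdot Z'}]\bigr|\,d\nu(\omega).
\]
Choose a constant $\rho$ such that $\nu(\|\omega\|_\infty>\rho)\le\beta/(4n_0)$.
It remains to make the integrand at most $\beta/(2n_0)$ for $\|\omega\|_\infty\le\rho$.

For such $\omega$, every centered summand $w$ satisfies $|2\omega\cdot w|\le b:=4dL\rho$.
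Hence $\E[e^{\pm2\omega\cdot w}]\le1+e^b\,\E[(2\omega\cdot w)^2]\le\exp(4d\rho^2e^b\Var(w))$.
Multiplying over the summands bounds $\E[e^{2|\omega\cdot Z|}]$ by a constant~$C_1$, and likewise for~$Z'$.
The Taylor polynomial of degree~$r$ thus approximates each characteristic function with error at most $\E[|\omega\cdot Z|^{r+1}]/(r+1)!\le2^{-r-1}C_1$.
Choose $r$ so that this is at most $\beta/(8n_0)$.
The coefficients of the two Taylor polynomials are fixed polynomials in the cumulants, which are bounded by~\eqref{eq:cumulant}.
For small enough $\zeta$, the two Taylor polynomials therefore differ by at most $\beta/(4n_0)$.
\end{proof}

\section{An approximation-preserving reduction to time slots}\label{sec:reduction}

Fix an integer $K\ge10$ and put
\[
  \eps=1/K,\qquad H=K,\qquad A=K^2,\qquad B=H+2A+1,\qquad\gamma=1+5\eps .
\]
In this section we are given a slot length $u\le\eps$, with $1/u$ an integer, and a partition of the jobs into three sets:
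\begin{itemize}
\item \emph{large} jobs, which always satisfy $X_j\ge u/\eps$;
\item \emph{small} jobs, which always satisfy $X_j\le\eps u$;
\item \emph{medium} jobs, which always satisfy $X_j\le\eps$ and have total expected processing time at most $\eps m$.
\end{itemize}
Let $V_s$ be the total processing time of the small jobs, $v=\E[V_s]$, and $W=|V_s-v|/m$.
Since $\Var(V_s)\le\eps uv\le\eps^2m$, we have $\E[W]\le\eps$.

Let $\ev$ be the event that $M>A$; only large jobs can cause it.
Markov's inequality gives $\Pr[\ev]\le\eps^2$, and so
\begin{equation}\label{eq:rare}
  \sum_j\Pr[X_j>A]\le-\ln(1-\Pr[\ev])\le2\eps^2 .
\end{equation}
Conditioned on the complement $\nev$, the processing times are still independent, and they are stochastically no larger than before.

\subsection{The slotted problem}

The slotted problem contains only the large jobs, conditioned on~$\nev$.
Put $T=H/u$ and $D=A/u$.
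The \emph{length} of job~$j$ is $P_j=\lceil X_j/u\rceil\in\{1,\dots,D\}$.
A \emph{release rule} is an integer-valued function $R$ with
\[
  t+p\le R(t,p)\le t+(1+2\eps)p\qquad\text{for all integers }t\ge0,\ p\ge1 .
\]
A job started in slot~$t$ is \emph{held} in the slots $t,\dots,R(t,P_j)-1$ and is \emph{released} in slot $R(t,P_j)$.

In each slot $t=0,\dots,T-1$, a \emph{slotted policy} sees which jobs are released, and then starts any set of unstarted jobs or \emph{gives up}.
The \emph{occupancy} $O_t$ is the number of jobs held in slot~$t$.
Let $\len(O)$ be the first slot from which on the occupancy is zero, and let
\[
  \varphi(O)=\max\Bigl\{u\len(O),\ \frac{v+u\sum_tO_t}{m}\Bigr\}.
\]
The \emph{cost} of a run is $B$ if the policy gives up or if $O_t>m$ for some~$t$.
Otherwise it is $\varphi(O)$ if all large jobs have been started, and $\max\{\varphi(O),H\}$ if not.
Since $\len(O)\le T+2D$ and $v\le m$, the cost lies in $[0,B]$.
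For a fixed set of started jobs it is non-decreasing in~$O$.
Let $\Gamma^*$ be the minimum expected cost.
The problem is a finite decision process, so a deterministic policy attains~$\Gamma^*$ and coins do not help.

\subsection{Stretching an optimal policy}

\begin{lemma}\label{lem:stretch}
Let $C^*$ be the makespan of any policy $\Pi^*$ for the original instance.
For every release rule, $\Gamma^*\le\gamma\,\E[C^*\mid\nev]+2\eps$.
\end{lemma}

\begin{proof}
We may let the slotted policy see $X_j$ when job~$j$ is released.
Indeed, a policy that sees only the release slot can draw a substitute for $X_j$ from the conditional distribution given this slot, which does not change the distribution of its run.

The slotted policy draws processing times for the small and medium jobs and simulates~$\Pi^*$.
If $\Pi^*$ starts a large job $j$ at time~$s$, the slotted policy starts it in slot $t_j=\lceil\gamma s/u\rceil$, provided that $t_j<T$.
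Since $u\le\eps X_j$, we have $uP_j\le(1+\eps)X_j$ and
\begin{equation}\label{eq:key}
  u\,R(t_j,P_j)\le\gamma s+\eps X_j+(1+2\eps)(1+\eps)X_j\le\gamma\,(s+X_j).
\end{equation}

\emph{Information.}
To act in slot~$t$, the slotted policy needs the run of $\Pi^*$ up to time $tu/\gamma$.
By~\eqref{eq:key}, every large job that completes in this run by time $tu/\gamma$ has been released by slot~$t$.
So the run is obtained correctly by treating all unreleased large jobs as unfinished.

\emph{Capacity.}
A later large job on the same machine of $\Pi^*$ starts at a time $s'\ge s+X_j$.
By~\eqref{eq:key}, its slot is at least $R(t_j,P_j)$.
Hence $O_t\le m$ for all~$t$.

\emph{Cost.}
Inequality~\eqref{eq:key} gives $u\len(O)\le\gamma C^*$.
Job~$j$ is held for at most $\gamma X_j/u$ slots, so $(v+u\sum_tO_t)/m\le\gamma V/m+W\le\gamma C^*+W$.
If some large job is not started, then $t_j\ge T$ for this job, and $H\le\gamma C^*+u$.
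The cost is thus at most $\gamma C^*+W+u$, and we take expectations.
\end{proof}

\subsection{Running a slotted policy}

A slotted policy yields a policy for the original instance, which works in two phases.
\begin{enumerate}
\item Divide time into slots of duration $(1+\eps)u$.
At the beginning of each slot, start the large jobs chosen by the slotted policy.
Each of them keeps its machine until its release slot.
Every other machine runs small jobs, but starts one only during the first $u$ time units of a slot.
The phase ends at the first slot boundary at which all large and small jobs have been started, and at the latest after $T$ slots.
It also ends if the slotted policy gives up, asks for too many machines, or sees an observation of probability zero.
\item Wait until all running jobs have completed, and list-schedule the remaining jobs.
\end{enumerate}
A small job ends within its slot.
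A large job ends before its release slot begins, so the policy knows in time which jobs are released.

\begin{theorem}\label{thm:reduction}
If the slotted policy has expected cost $\Gamma\le\Gamma^*+\eps$, then the resulting policy has expected makespan at most $(1+32\eps)\OPT$.
\end{theorem}

\begin{proof}
Let $C$ be the makespan of the resulting policy.
Lemma~\ref{lem:stretch} for list scheduling shows that $\Gamma\le2\gamma+3\eps\le4$.

\emph{The event $\nev$.}
Let $\Phi$ be the realized cost of the slotted policy, let $t$ be the number of slots of the first phase, and let $\tau$ be the time at which list scheduling begins.
We claim that
\begin{equation}\label{eq:phase}
  ut\le\Phi+W+u\qquad\text{and}\qquad\tau\le(1+\eps)(\Phi+W+u).
\end{equation}
If the slotted policy gives up or exceeds $m$ machines, then $\Phi=B$, while $ut\le H$ and $\tau\le(1+\eps)H+A$.
Otherwise $\tau\le(1+\eps)u\max\{t,\len(O)\}$, so only the first inequality needs a proof.
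It is clear if $t\le\len(O)$.
If a large job is never started, then $ut\le H\le\Phi$.
In the remaining case, some small job was still unstarted after $t-1$ slots.
In each of these slots, every machine that was not held spent at least $u$ time units on small jobs.
Hence $V_s\ge u(m(t-1)-\sum_iO_i)$, which gives $ut\le\Phi+W+u$.

Let $F$ be the event that a large or small job is left for the second phase.
On $F$ we have $\Phi=B$ or $t=T$, so $\Phi+W+u\ge H$.
Therefore $\Pr[F\mid\nev]\le(4+2\eps)/H\le5\eps$.
Given $\nev$ and the run up to time~$\tau$, the unstarted jobs keep their conditioned distributions.
By~\eqref{eq:graham}, list scheduling then takes expected time at most~$2$, and at most $2\eps$ if only medium jobs are left.
With~\eqref{eq:phase} we obtain
\[
  \E[C\mid\nev]\le(1+\eps)(\Gamma+2\eps)+10\eps+2\eps\le\Gamma+19\eps .
\]

\emph{The event $\ev$.}
This part adapts the treatment of very large jobs in~\cite{Hwa26}.
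Let $\ell$ be a job with $X_\ell=M$.
The first phase ends by time~$2H$.
The waiting time is at most the processing time of one job of the first phase, and~\eqref{eq:graham} applies to the jobs of the second phase.
So $C\le M+2H+\max_{j\ne\ell}X_j+\sum_{j\ne\ell}X_j/m$.
We sum over all candidates for~$\ell$, which satisfy $X_\ell>A$, and use independence and~\eqref{eq:rare}:
\[
  \E[\one_\ev C]\le\E[\one_\ev M]+2\eps^2(2H+2)\le\E[\one_\ev M]+5\eps .
\]

\emph{Both events together.}
Let $C^*$ be the makespan of any policy.
Lemma~\ref{lem:stretch} and $M\le C^*$ give
\[
  \E[C]\le\gamma\,\E[\one_{\nev}C^*]+22\eps+\E[\one_\ev C^*]+5\eps\le\gamma\,\E[C^*]+27\eps .
\]
The theorem follows because $\OPT\ge1$.
\end{proof}

\section{Decision trees of constant size}\label{sec:plans}

This section uses the release rule $R(t,p)=t+p$.
A \emph{constant} is a number that can be computed from $\eps$ and~$u$; in particular, $T$, $D$ and $B$ are constants.
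Put
\[
  \beta=\frac{\eps}{9TDB}\qquad\text{and}\qquad\bar\delta=\frac{\beta^2}{32D}.
\]

\subsection{Summaries and reports}

A \emph{batch} is the set of jobs started in one slot.
A batch started in slot~$t$ has \emph{age}~$a$ in slot $t+a$.
For a set $S$ of jobs and $0\le a<D$, the \emph{history} of $S$ at age~$a$ is the vector $(\min\{P_j,a+1\})_{j\in S}$.
This is all that a slotted policy knows about the batch at that age.
Given the history, the lengths are still independent.
The batch holds
\[
  Q_a=|\{j\in S:P_j>a\}|
\]
machines at age~$a$.
Let $\sigma_a^2=\Var(Q_a)$.

A \emph{scale} is a vector $(s_0,\dots,s_{D-1})$ of powers of two between $1$ and~$N$, with $s_0=1$.
In the \emph{natural scale} of~$S$, the entry $s_a$ is the least power of two that is at least $\max\{1,\sigma_a\}$.

Fix a scale.
We define random vectors $z_{j,a}\in\mathbb R^{d_a}$, each a function of $\min\{P_j,a+1\}$, by downward induction on~$a$.
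Along with them we define constants $d_a$, $L_a$ and $\delta_a$, which do not depend on the scale.
Let $z_{j,D-1}=\one[P_j>D-1]/s_{D-1}$, $d_{D-1}=L_{D-1}=1$, and $\delta_{D-1}=\bar\delta$.
For the step from $a\ge1$ to $a-1$, put $\Lambda_a=L_a/\beta$, and let $r_a$ and $\zeta_a$ be given by Lemma~\ref{lem:moments} for the parameters $(d_a,L_a,\Lambda_a+1,\delta_a,\beta)$.
The vector $z_{j,a-1}$ consists of
\begin{itemize}
\item the first coordinate $\one[P_j>a-1]/s_{a-1}$, and
\item all cumulants of orders $1,\dots,r_a$ of $z_{j,a}$ conditioned on $\min\{P_j,a\}$.
\end{itemize}
Let $\delta_{a-1}=\min\{\bar\delta,\zeta_a/2,1/(2d_a)\}$, and take $L_{a-1}$ from Lemma~\ref{lem:bounded} below.

The \emph{summary} of $S$ at age~$a$ is $Z_a=\sum_{j\in S}z_{j,a}$.
Its first coordinate is $Q_a/s_a$.
By additivity, its other coordinates are the cumulants of $Z_{a+1}$ given the history at age~$a$.
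The summary $Z_0$ is not random, and we call it the \emph{signature} of~$S$.

\begin{lemma}\label{lem:bounded}
There is a constant $L_a\ge1$, determined by the constants of the larger ages, such that $\|z_{j,a}\|_\infty\le L_a$ for every scale, and $\Var(Z_a)\le L_a$ for every set with its natural scale.
\end{lemma}

\begin{proof}
At every age, the first coordinate of $z_{j,a}$ is at most~$1$, and that of $Z_a$ has variance $\sigma_a^2/s_a^2\le1$.
This settles the age $D-1$.
Suppose that the lemma holds for~$a$, and consider one of the other coordinates $\kappa$ of $z_{j,a-1}$.
If $\kappa$ is a conditional mean, then $|\kappa|\le L_a$ and $\Var(\kappa)\le\Var(z_{j,a})$.
Otherwise~\eqref{eq:cumulant} gives
\[
  |\kappa|\le C\Var\bigl(z_{j,a}\bigm|\min\{P_j,a\}\bigr)\le Cd_aL_a^2,\qquad C=C(d_a,L_a,r_a),
\]
and so $\Var(\kappa)\le\E[\kappa^2]\le C^2d_aL_a^2\Var(z_{j,a})$.
Now sum over the coordinates and over $j\in S$, using $\sum_{j\in S}\Var(z_{j,a})\le L_a$.
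\end{proof}

For $a\ge1$, the \emph{report} $Y_a$ of $S$ is the $\delta_a$-rounding of~$Z_a$.
A history at age $a-1$ is \emph{regular} if the conditional variance of $Z_a$ given this history is at most~$\Lambda_a$.
For a set with its natural scale, Lemma~\ref{lem:bounded} and Markov's inequality show that the history at a given age is irregular with probability at most~$\beta$.

\begin{lemma}\label{lem:predict}
Let $1\le a<D$, and let $S$ and $S'$ be two sets, possibly equal, with a common scale.
Let $h$ and $h'$ be histories of these sets at age $a-1$ whose summaries differ by at most $2\delta_{a-1}$ in every coordinate.
If $h$ is regular, then the distributions of the reports at age~$a$, given $h$ and given~$h'$, are $\beta$-close.
\end{lemma}

\begin{proof}
Given the histories, both summaries at age~$a$ are sums of independent vectors in $[-L_a,L_a]^{d_a}$.
Their cumulants up to order $r_a$ are coordinates of the summaries at age $a-1$, so they differ by at most $2\delta_{a-1}\le\zeta_a$.
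In particular, the second variance is at most $\Lambda_a+2d_a\delta_{a-1}\le\Lambda_a+1$.
Lemma~\ref{lem:moments} applies.
\end{proof}

The condition on the summaries holds whenever $h$ and $h'$ have produced the same report.

A report also bounds the number of held machines.
Let $y$ be the first coordinate of~$Y_a$, and define the \emph{certified count} $\bar Q_a=\lfloor s_a(y+\delta_a)\rfloor$, with $\bar Q_0=|S|$.
Since $Q_a$ is an integer,
\begin{equation}\label{eq:certified}
  Q_a\le\bar Q_a\le Q_a+\lfloor2s_a\delta_a\rfloor .
\end{equation}

\subsection{Compressing an optimal policy into a plan}

A \emph{plan} is a rooted tree of depth at most $T+D$, in which depth corresponds to the slot.
Each node $x$ of depth less than~$T$ carries a set $S_x$ of large jobs and a scale.
The sets on any path from the root are disjoint.
An edge into depth~$t$ is labeled with values for the reports due in slot~$t$, one for each earlier set on the path whose age is then between $1$ and $D-1$.
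Edges that leave the same node have different labels.

A plan is a slotted policy.
At node $x$ it starts~$S_x$.
In the next slot it computes the reports and follows the matching edge, and it gives up if there is none.
The \emph{certified cost} of a run is $B$ if the run does not reach depth $T+D$.
Otherwise it is the cost computed from the certified counts in place of the true ones.
By~\eqref{eq:certified} and monotonicity, it is at least the true cost.
We define the certified cost of any other slotted policy in the same way, using the natural scale of each batch.

\begin{lemma}\label{lem:plan}
There is a plan with a constant number of nodes and expected certified cost at most $\Gamma^*+5TD\beta B$, in which every set has its natural scale.
\end{lemma}

\begin{proof}
Let $\Pi$ be a deterministic optimal slotted policy.
We modify it in three steps.

\emph{Exaggerating.}
The policy $\Pi^+$ follows $\Pi$ but shows it lengths $P^+_j\ge P_j$.
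When a batch $S$ with natural scale $s$ starts, put $\lambda_a=\beta/(Ds_a)$ for $1\le a<D$.
Independently, each job $j\in S$ picks the age~$a$ with probability~$\lambda_a$, and no age with the remaining probability.
It also draws an independent copy $P'_j$ of~$P_j$.
If $j$ picked $a$ and $P_j\le a<P'_j$, we say that $j$ is \emph{prolonged at~$a$} and set $P^+_j=P'_j$.
Otherwise $P^+_j=P_j$.
The value $P_j^+$ is known once $j$ is released, so $\Pi^+$ is a valid policy.

The distribution of $P^+_j$ has density
\[
  p\;\mapsto\;1+\sum_a\lambda_a\bigl(\one[p>a]-\Pr[P_j>a]\bigr)
\]
with respect to that of~$P_j$.
By the Cauchy--Schwarz inequality, the $\chi^2$-divergences of the jobs in~$S$ sum to at most $D\sum_a\lambda_a^2\sigma_a^2\le\beta^2$.
So $(P^+_j)_{j\in S}$ and $(P_j)_{j\in S}$ have $\beta$-close distributions.
There are at most $T$ batches, and the lengths in a batch are independent of the run before it.
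Hence the expected cost computed from the lengths $P^+_j$ is at most $\Gamma^*+T\beta B$.

Let $Q^+_a$ count the jobs of $S$ with $P^+_j>a$.
We claim that $\bar Q_a\le Q^+_a$ with probability at least $1-\beta$.
If $2s_a\delta_a<1$, this always holds by~\eqref{eq:certified}.
Otherwise $s_a\ge1/(2\bar\delta)=16D/\beta^2>1$, and so $\sigma_a>s_a/2$.
The number $G$ of jobs prolonged at~$a$ is a sum of independent indicators with mean
\[
  \mu=\lambda_a\sigma_a^2\ge\frac{\beta s_a}{4D}\ge\frac4\beta .
\]
By Chebyshev's inequality, $G\ge\mu/2$ with probability at least $1-4/\mu\ge1-\beta$.
In that case $G\ge\beta s_a/(8D)\ge2s_a\delta_a$, and $Q^+_a\ge Q_a+G\ge\bar Q_a$.
A union bound over batches and ages shows that $\Pi^+$ has expected certified cost at most $\Gamma^*+2TD\beta B$.

\emph{Forgetting.}
The policy $\Pi^\circ$ sees only the reports and keeps a \emph{virtual} history for each batch.
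When the real report of a batch at age~$a$ arrives, $\Pi^\circ$ draws the virtual history at age~$a$ from its conditional distribution, given the virtual history at age $a-1$ and given that it produces this report.
It gives up if that condition has probability zero.
It then starts the batch that $\Pi^+$ would start on the virtual histories.

We couple the virtual histories and real reports under $\Pi^\circ$ with the histories and reports under~$\Pi^+$, one report at a time and with the same coins for the first step.
Suppose that they agree so far, and consider a batch that reaches age~$a$.
Under $\Pi^\circ$, given the entire past, the next report is distributed according to the real history of this batch.
Under $\Pi^+$ it is distributed according to the virtual history.
These two histories have produced the same report at age $a-1$, or they are equal if $a=1$.
If the virtual history is regular, Lemma~\ref{lem:predict} lets the two reports agree with probability at least $1-\beta$.
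Given equal reports, the next histories have the same distribution and can be chosen equal.

A run has at most $TD$ reports, and the run of $\Pi^+$ contains an irregular history with probability at most $TD\beta$.
So the coupling fails with probability at most $2TD\beta$.
The certified cost depends only on the batches and the reports.
Its expectation under $\Pi^\circ$ is therefore at most $\Gamma^*+4TD\beta B$.

\emph{Pruning.}
The coins that $\Pi^\circ$ uses in the two steps above are independent of the lengths and of the roundings.
Fix them so that the expected certified cost does not increase.
Each batch is now a function of the earlier reports, so we have a plan.
Delete every edge, with its subtree, whose label contains a report $Y_a$ with $\|Y_a-\E[Z_a]\|_\infty>\sqrt{\Lambda_a}+1$.
By Lemma~\ref{lem:bounded} and Chebyshev's inequality, a given report of a batch is of this kind with probability at most $L_a/\Lambda_a=\beta$.
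So the deletion costs at most $TD\beta B$.
Every node now has at most $\prod_a\bigl(2(\sqrt{\Lambda_a}+1)/\delta_a+1\bigr)^{d_a}$ children, which is a constant.
\end{proof}

\subsection{Finding a plan}

\begin{lemma}\label{lem:replace}
Take a plan in which every set has its natural scale.
Form a second plan with the same tree, labels and scales, and with sets $S'_x$ whose signatures differ from those of the sets $S_x$ by at most $2\delta_0$ in every coordinate.
Then the expected certified costs differ by at most $2TD\beta B$.
\end{lemma}

\begin{proof}
The first coordinate of a signature is the size of the set, and $2\delta_0<1$, so $|S'_x|=|S_x|$.
Thus a path has the same certified cost in both plans.

Couple the reports of $S_x$ and $S'_x$ age by age.
As long as they agree and the history of $S_x$ is regular, Lemma~\ref{lem:predict} applies.
So the two sequences of reports are $2D\beta$-close.
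A run of a plan can be generated by drawing the whole sequence of reports of a set when its node is reached, because the sets on a path are disjoint.
A run meets at most $T$ sets.
Hence the two plans can be coupled so that they follow different paths with probability at most $2TD\beta$.
\end{proof}

\begin{theorem}\label{thm:slotted}
A slotted policy with expected cost at most $\Gamma^*+\eps$ can be computed in time $N^{O(1)}\cdot\mathrm{poly}(\mathcal L)$, where the exponent of~$N$ depends only on $\eps$ and~$u$.
\end{theorem}

\begin{proof}
\emph{Enumeration.}
We try all trees of the size given by Lemma~\ref{lem:plan}, with all scales and all labels.
A coordinate of a report at age~$a$ is a multiple of $\delta_a$ of absolute value at most $NL_a+1$.
So there are polynomially many choices.

\emph{Assigning the jobs.}
Fix one choice.
To specify the sets, we select for each large job the nodes of depth less than~$T$ that contain it, no two of them on a common path from the root.
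A job has a constant number of options.
For each node, round the coordinates of every $z_{j,0}$ down to multiples of $\delta_0/N$.
We process the jobs one by one.
The state lists, for each node, the sum of the rounded vectors of the jobs assigned to it so far.
There are polynomially many states, and we keep one assignment for each reachable state.
Two assignments with the same final state have signatures within $\delta_0$ of each other.
By Lemmas~\ref{lem:plan} and~\ref{lem:replace}, one of the plans obtained has expected certified cost at most $\Gamma^*+7TD\beta B$.

\emph{Evaluation.}
To evaluate a plan, round the coordinates of every $z_{j,a}$ with $a\ge1$ down to multiples of $\beta\delta_a/(Nd_a)$.
This moves each coordinate of $Z_a$ by at most $\beta\delta_a/d_a$, so it changes a report with probability at most~$\beta$.
The rounded summaries of a set, taken for all ages together, form a sum of independent vectors with polynomially many possible values.
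We compute its distribution by convolution and obtain the distribution of the sequence of reports.
The probability of a path is the product of the corresponding probabilities of its sets.
This gives the expected certified cost up to an error of $TD\beta B$.

The plan with the best estimate has expected cost at most $\Gamma^*+9TD\beta B=\Gamma^*+\eps$.
The vectors $z_{j,a}$ arise from the input probabilities by a constant number of arithmetic operations, so all numbers have polynomial bit length.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K=\lceil32/\eta\rceil$ and $\eps=1/K$, and put $\theta_i=\eps(\eps^2/c)^i$ for $0\le i\le K$.
The $K$ sets $\{j:\theta_{i+1}<b_j\le\theta_i\}$ are disjoint, so one of them has total expected processing time at most $\eps m$.
Take its jobs as the medium jobs, and let $u=\eps\theta_i/c$ for its index~$i$.

A job with $b_j\le\theta_{i+1}=\eps u$ is small.
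A job with $b_j>\theta_i$ is large, because $\OPT\ge1$ gives $a_j\ge\min\{b_j,1\}/c\ge\theta_i/c=u/\eps$.
So the assumptions of Section~\ref{sec:reduction} hold, and $1/u$ is bounded by a function of $c$ and~$\eta$.
Theorems~\ref{thm:slotted} and~\ref{thm:reduction} yield a policy with expected makespan at most $(1+32\eps)\OPT\le(1+\eta)\OPT$.
\qed

\section{A dynamic program for few shapes}\label{sec:shapes}

Without a bound on the spread, the number of slots is polynomial rather than constant.
We now use Hwang's grids~\cite{Hwa26}, whose width is proportional to the length of the job.
The length of a running job is unknown, so we make the grids nested.
A start time can then be remembered less and less precisely as the job ages.

\subsection{Nested grids}

Let $g(p)$ be the largest power of two that is at most $\max\{1,\eps p\}$, and define
\[
  R(t,p)=g(p)\Bigl(\Bigl\lceil\frac t{g(p)}\Bigr\rceil+\Bigl\lceil\frac p{g(p)}\Bigr\rceil\Bigr).
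\]
This is a release rule, since $0\le R(t,p)-t-p\le2(g(p)-1)\le2\eps p$.

\begin{lemma}\label{lem:dp}
Suppose that all jobs are large and that they have $k'$ distinct distributions.
For the rule above, an optimal slotted policy can be computed in time $(N+1)^{O(k'K\log D)}\cdot\mathrm{poly}(D,\mathcal L)$.
\end{lemma}

\begin{proof}
Since $B$ is the largest cost, we may restrict attention to policies that never give up and never exceed $m$ machines.
Here $v=0$, so $\varphi(O)=u\len(O)$.
The cost is then $u$ times the first slot in which no job is held and no job can be started any more.

Consider a job that was started in slot~$t$ and is held in slot~$t'$.
Let $g$ be the least value of $g(p)$ over all $p\le D$ with $R(t,p)>t'$.
The \emph{record} of the job consists of its distribution, the width~$g$, and the number $\lceil t/g\rceil$.
Since the widths are powers of two, the record determines $R(t,p)$ for every $p$ with $g(p)\ge g$.
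Together with~$t'$, it therefore determines which lengths are still possible, the probability of a release in the next slot, and the next record.

Let $p$ attain the minimum in the definition of~$g$.
Then $p<2Kg$, and so $t\le t'<R(t,p)\le t+4Kg$.
For given $t'$ and~$g$, this leaves at most $4K+1$ values of $\lceil t/g\rceil$.
Hence only $O(k'K\log D)$ records are possible in a given slot.

A state consists of the slot, the number of unstarted jobs of each distribution, and the number of held jobs with each record.
A decision specifies how many jobs of each distribution to start.
The transition probabilities are obtained from one independent binomial variable per record.
Backward induction over the at most $T+2D+1$ slots takes the stated time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shapes}}

Let $K=\lceil40/\eta\rceil$ and $\eps=1/K$.
Set aside the jobs with $\E[X_j]\le\eps/N$.
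Running them on one machine at the very end takes expected time at most~$\eps$.
Multiply each other processing time by a factor in $[1,1+\eps]$ so that its mean becomes $(\eps/N)(1+\eps)^i$ for an integer~$i$, and then add $\eps/N$ to it.
All original means are at most~$1$, so the modified instance has $k'=O(k\eps^{-1}\log(N/\eps))$ distinct distributions.

Its optimum is at most $(1+\eps)\OPT+\eps$.
To see this, simulate a policy for the original instance at speed $1/(1+\eps)$, with virtual outcomes for the jobs set aside, and suspend the simulation for $\eps/N$ time units after each start.
Every modified job then completes, and reveals the original processing time, before the simulation needs it.
Conversely, a policy for the modified instance can be run on the original jobs, by keeping each machine until the modified processing time has passed.

The modified instance has $\max\{\E[M],\E[V]/m\}\le2$.
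After we rescale it as in Section~\ref{sec:prelim}, every processing time is at least $\eps/(2N)$.
So all jobs are large for $u=\eps^2/(2N)$, and $D=2NK^4$.
Lemma~\ref{lem:dp} and Theorem~\ref{thm:reduction} give a policy for the original instance with expected makespan at most
\[
  (1+32\eps)\bigl((1+\eps)\OPT+\eps\bigr)+\eps\le(1+40\eps)\OPT\le(1+\eta)\OPT .
\]
The running time is $(N+1)^{O(k'K\log D)}\cdot\mathrm{poly}(\mathcal L)=2^{O(k\eta^{-2}\log^3(N/\eta))}\cdot\mathrm{poly}(\mathcal L)$.
\qed

\section{Open problems}\label{sec:open}

We leave open whether there is a PTAS for arbitrary distributions when $m$ is part of the input; we do not even know a ratio below~$2$ in this case.
The bound on the spread ensures that a large job cannot complete within the slot in which it starts.
A run then has a constant number of batches, and the natural scale of each batch is known before any of its outcomes.
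If a job can be either much shorter or much longer than a slot, an optimal policy may make many dependent decisions within one slot, and Lemma~\ref{lem:plan} no longer gives a tree of constant depth.

Two questions concern the running times.
The function $f$ in Theorem~\ref{thm:main} grows extremely fast, because Lemma~\ref{lem:moments} is applied once for each age.
Can the time be reduced to $f(c,\eta)\cdot\mathrm{poly}(\mathcal L)$?
And can Theorem~\ref{thm:shapes} be made polynomial for a constant number of shapes?

\section*{AI usage disclosure}

The results and the text of this paper were produced by an AI system.

\end{document}
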